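\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Three forms of the Schur flow]{A short proof of the equivalence of
three forms of the Schur flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Golinskii says that the Schur flow on the half-line, a Lax
equation for CMV matrices, and the Bessel transformation of a measure on the
unit circle describe the same evolution. We deduce the whole theorem from one
differentiation of the orthogonality relations and one Lipschitz estimate. No
entry of the commutator has to be evaluated, and no determinants, resolvents or
operator factorizations are used. The argument applies to the higher flows as
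well.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Moser \cite{M} and Berezanskii \cite{Be}, the finite and
semi-infinite Toda lattices have been viewed in three ways: as equations for
the recurrence coefficients of orthogonal polynomials, as a Lax equation for a
Jacobi matrix, and as multiplication of the spectral measure by an exponential.
Golinskii \cite{G} showed that the same picture holds on the unit circle, with
the \emph{Schur flow} in place of the Toda lattice and CMV matrices in place of
Jacobi matrices. The purpose of this note is to give a short proof of his
theorem.

Let us fix the notation and list the standard facts we need. None of them
involves time, and all can be found in \cite[Sections 1.5, 1.7 and 4.2]{S1}.
Let $\mu$ be a probability measure on the unit circle $\TT$ which is
nontrivial, that is, has infinite support. Denote its monic orthogonal
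polynomials by $\Phi_n$ and the orthonormal ones by $\varphi_n=\kappa_n\Phi_n$,
$\kappa_n>0$, for $n\in\ZZ_+=\{0,1,\ldots\}$. The \emph{Verblunsky
coefficients} of $\mu$ are
\[
 \alpha_n=-\ov{\Phi_{n+1}(0)},\qquad n\in\ZZ_+,
\]
and we put $\alpha_{-1}=-1$. By Verblunsky's theorem, $\mu\mapsto\{\alpha_n\}$
is a bijection from the nontrivial probability measures onto the sequences in
the open unit disk. Moreover,
\begin{equation}\label{rho}
 \kappa_n/\kappa_{n+1}=\rho_n:=(1-|\alpha_n|^2)^{1/2}.
\end{equation}

Write $e_0,e_1,e_2,\ldots$ for the monomials
$1,\zeta,\zeta^{-1},\zeta^2,\zeta^{-2},\ldots$, in this order. The
Gram--Schmidt process in $L^2(\mu)$ turns them into the orthonormal basis of
Cantero, Moral and Vel\'azquez \cite{CMV},
\begin{equation}\label{chi}
 \chi_{2n}=\zeta^{-n}\varphi_{2n}^*,\qquad
 \chi_{2n+1}=\zeta^{-n}\varphi_{2n+1},
\end{equation}
where $\varphi_n^*(z)=z^n\ov{\varphi_n(1/\ov z)}$. The \emph{CMV matrix}
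$\CC=\|c_{mn}\|_0^\infty$ is the unitary matrix of multiplication by $\zeta$ in
this basis. With $\chi=(\chi_0,\chi_1,\ldots)$ regarded as a row,
\begin{equation}\label{mult}
 c_{mn}=\int_\TT\zeta\chi_n\ov{\chi_m}\,d\mu,\qquad \zeta\chi=\chi\CC .
\end{equation}
This matrix is five-diagonal. Its diagonal entries are
$c_{nn}=-\ov\alpha_n\alpha_{n-1}$, and for even $n$
\begin{equation}\label{entries}
 c_{n,n+1}=\rho_n\ov\alpha_{n+1},\quad c_{n+1,n}=-\rho_n\alpha_{n-1},\quad
 c_{n,n+2}=\rho_n\rho_{n+1},\quad c_{n+2,n}=0 .
\end{equation}
For odd $n$ the same formulae hold with the two indices of each $c$
interchanged.

Here is the result to be proved.

\medskip\noindent
{\bf Theorem 1} (Golinskii \cite[Theorem 1]{G}). {\it Let $\alpha_n(t)$,
$n\in\ZZ_+$, be complex functions of $t\ge0$ with $|\alpha_n(t)|<1$, and put
$\alpha_{-1}=-1$, $\Delta_n=\alpha_{n+1}-\alpha_{n-1}$. Let $\mu(\cdot,t)$ and
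$\CC(t)$ be the measure and the CMV matrix with Verblunsky coefficients
$\alpha_n(t)$. Then the following are equivalent.
\begin{enumerate}
\item The $\alpha_n$ obey the Schur flow
\begin{equation}\label{schur}
 \alpha_n'=(1-|\alpha_n|^2)(\alpha_{n+1}-\alpha_{n-1}),\qquad t>0.
\end{equation}
\item The matrix $\CC$ obeys the Lax equation
\begin{equation}\label{lax}
 \CC'=[A,\CC]=A\CC-\CC A,\qquad t>0,
\end{equation}
where $A=\|a_{mn}\|_0^\infty$ is the upper triangular matrix
\begin{equation}\label{A}
A=\begin{pmatrix}
 \re\ov\alpha_0&\rho_0\ov\Delta_0&\rho_0\rho_1&&\\
 &-\re\ov\alpha_1\alpha_0&\rho_1\Delta_1&\rho_1\rho_2&\\
 &&-\re\ov\alpha_2\alpha_1&\rho_2\ov\Delta_2&\rho_2\rho_3\\
 &&&\ddots&\ddots
\end{pmatrix}.
\end{equation}
\item For all $t\ge0$, with a normalizing factor $N(t)>0$,
\begin{equation}\label{bessel}
 d\mu(\zeta,t)=N(t)\,e^{t(\zeta+\zeta^{-1})}\,d\mu(\zeta,0).
\end{equation}
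\end{enumerate}}

As in \cite{G}, we call \eqref{bessel} the \emph{Bessel transformation} of
$\mu(\cdot,0)$.

\smallskip\noindent
{\sl Remarks}. 1. As usual, a solution is continuous on $[0,\infty)$ and
differentiable on $(0,\infty)$. We require this of each $\alpha_n$ in (1) and
of each entry $c_{mn}$ in (2), with no uniformity in the indices. No regularity
is assumed in (3).

2. The entrywise reading of \eqref{lax} is the weakest one. At the end of
Section 3 we show that it implies \eqref{lax} in the operator norm, so the
theorem holds under either reading.

\smallskip
Equation \eqref{schur} goes back to Ablowitz and Ladik \cite{AL}. Its finite
real version was studied in \cite{AG,FG}, and its connection with
\eqref{bessel} in \cite{MN}. Lax pairs built from CMV matrices are due to
Nenciu \cite{Ne}; see also \cite{KN}. In \cite{G}, the equivalence of (1) and
(2) is checked diagonal by diagonal, (3) is obtained from an equation for the
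resolvent, and the way back to (1) is through Toeplitz determinants or,
following \cite[Section 8.3]{Is}, through an equation for $\Phi_n$. Simon
\cite[Appendix A]{S2} later took a more conceptual route. He conjugates
$\CC(0)$ by the unitary factor in the QR factorization of an operator
exponential, shows that the result is again a CMV matrix, and differentiates
the factorization. His Proposition 1.4 also records the uniqueness of the
solution of \eqref{schur}. \'Alvarez-Fern\'andez and Ma\~nas \cite{AM} factor
the moment matrix and deduce the lattice equations from the Lax equations. The
survey \cite{VA} obtains \eqref{schur} as a compatibility condition for
$2\times2$ matrices and quotes \eqref{lax}, in an equivalent form, from the
literature.

Our proof rests on two lemmas, neither of which is new in itself. Lemma 2 is,
up to normalization, the differential equation for the CMV basis found by
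Cantero and Simon \cite[Theorem 10.1]{CS}. Passing from such an equation to a
Lax pair is classical; see \cite{VA} for Jacobi matrices. Lemma 3 is the
uniqueness half of Picard's theorem, long used for the Toda lattice
\cite[Chapter 12]{T}. Our point is that nothing else is needed. The Schur flow
is the first superdiagonal of the equation in Lemma 2, so it need not be
extracted from the Lax equation. And the Lax equation, like the Schur flow, is
a closed polynomial system in bounded unknowns, so a single estimate reverses
both implications. In particular, (1) and (2) are never compared with each
other.

The proof of Theorem 1 occupies Sections 2 and 3. Section 4, which is not
needed for it, replaces $\zeta+\zeta^{-1}$ by any real trigonometric
polynomial.

\section{Proof of Theorem 1: $(3)\Rightarrow(2)$ and $(3)\Rightarrow(1)$}

For a complex number $w$, let $w^{[n]}$ mean $\ov w$ when $n$ is even and $w$
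when $n$ is odd. By \eqref{chi}, $\chi_n$ is a combination of $e_0,\ldots,e_n$
with leading coefficient $\kappa_n$, and
\begin{equation}\label{top}
 \chi_{n+1}=\kappa_{n+1}\bigl(e_{n+1}-\alpha_n^{[n]}e_n+\cdots\bigr),
\end{equation}
where the dots stand for a combination of $e_0,\ldots,e_{n-1}$. By
\eqref{entries}, $c_{n,n+1}+\ov c_{n+1,n}=\rho_n\Delta_n^{[n]}=a_{n,n+1}$ and
$c_{n,n+2}+\ov c_{n+2,n}=\rho_n\rho_{n+1}=a_{n,n+2}$. Also $a_{nn}=\re c_{nn}$.
Thus, as noticed in \cite{G},
\begin{equation}\label{herm}
 A+A^*=\CC+\CC^*.
\end{equation}

Assume (3), and put $g=\zeta+\zeta^{-1}$ and $\psi_n=N(t)^{1/2}\chi_n$. The
$\psi_n$ come from orthonormalizing the $e_n$ with respect to
$e^{tg}d\mu(\zeta,0)$, and their leading coefficients are
$k_n=N(t)^{1/2}\kappa_n>0$. The Gram matrix of $e_0,\ldots,e_n$ is positive
definite and smooth in $t$. Hence the coefficients of $\psi_n$ are smooth in
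$t$, and by \eqref{top} so are the $\alpha_n$. Write
$\psi=(\psi_0,\psi_1,\ldots)$. All matrix products below involve finite sums
only.

\medskip\noindent
{\bf Lemma 2}. {\it Under the Bessel transformation, $\psi'=-\psi A$.}

\smallskip\noindent
{\it Proof}. The derivative $\psi_n'$ is a combination of
$\psi_0,\ldots,\psi_n$ in which $\psi_n$ has the real coefficient $k_n'/k_n$.
So $\psi'=-\psi Y$, where $Y=\|y_{mn}\|$ is upper triangular with real
diagonal. Differentiating
\[
 \int_\TT\psi_n\ov{\psi_m}\,e^{tg}\,d\mu(\zeta,0)=\delta_{mn}
\]
and using \eqref{mult}, we get
\[
 y_{mn}+\ov y_{nm}=\int_\TT g\,\chi_n\ov{\chi_m}\,d\mu(\zeta,t)
 =c_{mn}+\ov c_{nm}.
\]
By \eqref{herm}, $Y+Y^*=A+A^*$. An upper triangular matrix with real diagonal
is determined by its Hermitian part, so $Y=A$. \hfill$\square$

\medskip\noindent
$(3)\Rightarrow(2)$. Differentiate $\zeta\psi=\psi\CC$. By Lemma 2,
\[
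 \psi\CC'=\zeta\psi'-\psi'\CC=-\psi\CC A+\psi A\CC .
\]
The $\psi_n$ are linearly independent, so \eqref{lax} holds.

\medskip\noindent
$(3)\Rightarrow(1)$. By \eqref{top}, the derivative of $\psi_{n+1}/k_{n+1}$ is
$-(\alpha_n')^{[n]}e_n+\cdots$. So the coefficient of $\psi_n$ in $\psi_{n+1}'$
is $-(k_{n+1}/k_n)(\alpha_n')^{[n]}$. By Lemma 2 this coefficient is
$-a_{n,n+1}$. Since $k_n/k_{n+1}=\rho_n$ by \eqref{rho}, we obtain
\begin{equation}\label{super}
 (\alpha_n')^{[n]}=\rho_n\,a_{n,n+1}.
\end{equation}
The right-hand side is $\rho_n^2\Delta_n^{[n]}$, and this is \eqref{schur}.

\section{Proof of Theorem 1: $(1)\Rightarrow(3)$ and $(2)\Rightarrow(3)$}

\noindent
{\bf Lemma 3}. {\it Let $P_j$, $j\in J$, be polynomials in the variables
$x_i,\ov x_i$, $i\in J$. Suppose there are $d,M\ge1$ such that each $P_j$ has
degree at most $d$ and the moduli of its coefficients add up to at most $M$.
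If two solutions $x,y$ of the system $x_j'=P_j(x)$ agree at $t=0$, and
$|x_j(t)|,|y_j(t)|\le1$ for all $j$ and $t$, then $x=y$.}

\smallskip\noindent
{\it Proof}. Put $\tau=1/(2dM)$ and
$\delta=\sup\{|x_j(t)-y_j(t)|: j\in J,\ 0\le t\le\tau\}\le2$. Changing the
factors of each monomial one at a time shows that
$|P_j(x)-P_j(y)|\le dM\delta$ on $[0,\tau]$. By the mean value inequality,
$\delta\le\tau dM\delta=\delta/2$, so $\delta=0$. Repeat the argument on
$[\tau,2\tau]$, and so on. \hfill$\square$

\medskip
The lemma applies to \eqref{schur}, with unknowns $\alpha_n$, $d=3$ and $M=4$.
It also applies to \eqref{lax}, with unknowns $c_{mn}$, $d=2$ and $M=12$.
Indeed, $|c_{mn}|\le1$ because $\CC$ is unitary. Each entry of $[A,\CC]$ is a
sum of at most six terms $\pm a_{ij}c_{kl}$, and by \eqref{herm} each $a_{ij}$
that occurs is $c_{ij}+\ov c_{ji}$ or half of it.

Now let $\widetilde\mu(\cdot,t)$ be the Bessel transformation of
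$\mu(\cdot,0)$. It is a nontrivial probability measure, so it has Verblunsky
coefficients $\widetilde\alpha_n(t)$ and a CMV matrix $\widetilde\CC(t)$. By
Section 2 they solve \eqref{schur} and \eqref{lax}, with initial values
$\alpha_n(0)$ and $\CC(0)$.

If (1) holds, Lemma 3 gives $\alpha_n=\widetilde\alpha_n$ for all $n$, and so
$\mu=\widetilde\mu$ by Verblunsky's theorem. If (2) holds, Lemma 3 gives
$\CC=\widetilde\CC$. Then again $\mu=\widetilde\mu$, because
$\int_\TT\zeta^k\,d\mu=(\CC^k)_{00}$ for all $k\in\ZZ$ and a measure on $\TT$
is determined by its moments. In either case (3) holds, and Theorem 1 is
proved. \hfill$\square$

\medskip\noindent
{\sl Remark}. For a solution of \eqref{lax}, the bounds just used give
$|c_{mn}'|\le M$. Differentiating the equation once more gives
$|c_{mn}''|\le dM^2$ for all $m,n$. The norm of a five-diagonal matrix is at
most five times the supremum of the moduli of its entries. So the derivative in
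\eqref{lax} exists in the operator norm.

\section{Higher flows}

The special form of $g$ played almost no role above. Let
$g=\sum_{|k|\le\ell}b_k\zeta^k$ with $b_{-k}=\ov b_k$, and let $A_g$ be the
upper triangular matrix with real diagonal such that $A_g+A_g^*=g(\CC)$. The
corresponding flows are studied in \cite{Ne,KN,S2,CS}.

\medskip\noindent
{\bf Theorem 4}. {\it Theorem $1$ remains true if \eqref{schur}, \eqref{lax}
and \eqref{bessel} are replaced, respectively, by
\[
 \alpha_n'=\rho_n\bigl(g(\CC)_{n,n+1}\bigr)^{[n]},\qquad
 \CC'=[A_g,\CC],\qquad
 d\mu(\zeta,t)=N(t)e^{tg(\zeta)}d\mu(\zeta,0).
\]}

\noindent
{\it Proof}. Since $g(\CC)_{mn}=\int_\TT g\chi_n\ov{\chi_m}\,d\mu$, Section 2
applies with $A_g$ in place of $A$, up to and including \eqref{super}. For
Section 3 we have to check that both systems satisfy the hypothesis of Lemma 3.
For the Lax equation this holds because $\CC$ is five-diagonal and
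$\CC^{-1}=\CC^*$.

For the first system, let $K=\operatorname{diag}(\kappa_0,\kappa_1,\ldots)$. By
\eqref{rho} and \eqref{entries}, passing from $\CC^{\pm1}$ to
$K\CC^{\pm1}K^{-1}$ squares the factors $\rho_j$ above the diagonal and removes
those below it. So $K\CC^{\pm1}K^{-1}$ are five-diagonal matrices whose entries
are polynomials in $\alpha_j,\ov\alpha_j$ with uniformly bounded degrees and
coefficient sums. The entries of $Kg(\CC)K^{-1}$ are then polynomials of the
same kind, and its $(n,n+1)$ entry is $\rho_n\,g(\CC)_{n,n+1}$.
\hfill$\square$

\medskip
For example, $g=b\zeta+\ov b\zeta^{-1}$ gives
$\alpha_n'=\rho_n^2(\ov b\,\alpha_{n+1}-b\,\alpha_{n-1})$. This is the Schur
flow for $b=1$ and the defocusing Ablowitz--Ladik equation for $b=-i$.

\end{document}
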